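\documentclass[12pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Short proofs of two criteria for perfect simulation of long memory processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De Santis and Piccioni \cite{DP} proved two theorems ensuring that a
process with infinite memory on a countable alphabet can be perfectly
simulated. We give short elementary proofs of both: (i) a
one-variable integral inequality bounds the probability of
regeneration from below, and shows that their integrability
assumption is not needed; (ii) a count of incompatible events shows
that their backward coalescence time, which requires no minorization
condition, is finite, and also bounds its tail. The proofs use no
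martingales, renewal processes or auxiliary Markov chains, and no
earlier result on perfect simulation.
\end{abstract}

\section{Introduction}\label{sec1}

Coupling from the past, due to Propp and Wilson \cite{PW}, samples
the stationary law of a Markov chain by feeding all its trajectories
with the same random input, from a time so remote that they meet
before being observed. Comets, Fern\'andez and Ferrari \cite{CFF}
carried the method over to processes whose transitions depend on the
entire past. They require that the influence of the remote past
decays uniformly, and that some letter has probability bounded away
from zero whatever the past (the minorization condition).

De Santis and Piccioni relaxed the first requirement in Theorem 1 of
\cite{DP}, and the second in Theorem 2. Our purpose is to prove these
two theorems, which are the main results of that paper, by simpler
means and in their full generality. They appear below with the same
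numbers as in the arXiv version of \cite{DP}.

We keep the notation of \cite{DP}. Let $\mathbf{N}=\{0,1,\ldots\}$
and $\mathbf{N}_+=\{1,2,\ldots\}$, and let $G$ be a finite or
countable alphabet. A {\it history} is a sequence
$\mathbf{w}=(w_{-1},w_{-2},\ldots)$ of letters, listed from the most
recent one, and $\mathbf{w}^{-1}_{-k}=(w_{-1},\ldots,w_{-k})$. A {\it
kernel} assigns measurably to each history a probability
$p(\cdot|\mathbf{w})$ on $G$, the law of the next letter. All the
randomness comes from independent variables $U_j$, $j\in\mathbf{Z}$,
uniform in $[0,1)$.

Other extensions of \cite{CFF} have been obtained by Gallo and Garcia
\cite{GG}, for locally continuous kernels, by Garivier \cite{Ga}, and
by De Santis, Laxa and L\"ocherbach \cite{DLL}, who allow unknown
letters in the past and, for finite $G$, also dispense with
minorization. These papers build algorithms of their own. For the two
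statements considered here we know of no proofs other than the
original ones.

The paper is arranged as follows. Section \ref{sec2} recalls the
coupling function to which both theorems refer.

Section \ref{sec3} deals with regeneration. The proof in \cite{DP}
rests on the convergence theorem for uniformly integrable
martingales. We show instead that the probability of regeneration is
at least the mean of a product of random thresholds, by exchanging
one factor at a time.

Section \ref{sec4} deals with the case without minorization. The
proof in \cite{DP} starts from the finiteness theorem of \cite{CFF},
which in turn relies on the limit behaviour of an auxiliary Markov
chain. It then builds two interlaced sequences of random times,
identifies a regenerative structure, and applies the law of large
numbers. We replace all these steps by the remark that, in a certain
family of events, only a bounded number can occur together.

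\section{Thresholds and the maximal coupling function}\label{sec2}

The definitions in this section come from \cite{CFF} and \cite{DP}.
Fix a non empty set $\mathcal{H}$ of histories such that
$(g,\mathbf{w})\in\mathcal{H}$ whenever $\mathbf{w}\in\mathcal{H}$
and $p(g|\mathbf{w})>0$. In \cite{DP} this is the set of admissible
histories, or an invariant subset of it; the choice will play no role
here. For $k\in\mathbf{N}$, $g\in G$ and $\mathbf{w}\in\mathcal{H}$
let
$$
a_k(g|\mathbf{w}^{-1}_{-k})=\inf\{p(g|\mathbf{z}):
\mathbf{z}\in\mathcal{H},\ \mathbf{z}^{-1}_{-k}=\mathbf{w}^{-1}_{-k}\},
$$
$$
a_k(\mathbf{w}^{-1}_{-k})=\sum_{g\in G}a_k(g|\mathbf{w}^{-1}_{-k}),
\qquad
a_k=\inf_{\mathbf{w}\in\mathcal{H}}a_k(\mathbf{w}^{-1}_{-k}).
$$
These quantities lie in $[0,1]$ and are non decreasing in $k$. For
$k=0$ they do not involve $\mathbf{w}$, which is then omitted, and
for $k=-1$ we set them equal to zero.

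Suppose, as in \cite{DP}, that $a_k(\mathbf{w}^{-1}_{-k})\uparrow 1$
for each $\mathbf{w}\in\mathcal{H}$. Cut
$[a_{k-1}(\mathbf{w}^{-1}_{-k+1}),a_k(\mathbf{w}^{-1}_{-k}))$ into
intervals $B_k(g|\mathbf{w}^{-1}_{-k})$, $g\in G$, closed on the left
and open on the right, with lengths
$a_k(g|\mathbf{w}^{-1}_{-k})-a_{k-1}(g|\mathbf{w}^{-1}_{-k+1})$. In
particular the intervals $B_0(g)$ partition $[0,a_0)$. The {\it
maximal coupling function} is given by
$$
f(u|\mathbf{w})=g\quad\hbox{for }
u\in\bigcup_{k\in\mathbf{N}}B_k(g|\mathbf{w}^{-1}_{-k}).
$$
Then $f(U_0|\mathbf{w})$ has law $p(\cdot|\mathbf{w})$ and, for
$\mathbf{w},\mathbf{z}\in\mathcal{H}$,
\begin{equation}\label{local}
u<a_k(\mathbf{w}^{-1}_{-k})\hbox{ and }
\mathbf{z}^{-1}_{-k}=\mathbf{w}^{-1}_{-k}
\quad\Longrightarrow\quad f(u|\mathbf{z})=f(u|\mathbf{w}).
\end{equation}

The {\it trajectory} started at time $m$ from
$\mathbf{w}\in\mathcal{H}$ is defined by the recursion
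$X_j=f(U_j|X_{j-1},\ldots,X_m,\mathbf{w})$, $j\geq m$. A perfect
simulation algorithm reads $U_0,U_{-1},\ldots$ until it reaches a
{\it backward coalescence time}, that is, a time $m$ for which it can
certify that all the trajectories started at $m$ agree at time $0$.
The problem is to prove that this search ends.

\section{A lower bound for the probability of regeneration}\label{sec3}

When $U_j\in B_0(g)$, every trajectory shows the letter $g$ at time
$j$. The idea of \cite{DP} is to raise the thresholds $a_h$ by
considering only the histories that respect the letters revealed in
this way. For $h\in\mathbf{N}$ let $J_h(u_{-1},\ldots,u_{-h})$ be the
set of $\mathbf{w}\in\mathcal{H}$ such that $w_{-k}=g$ whenever
$1\leq k\leq h$ and $u_{-k}\in B_0(g)$. It is not empty, as is seen
by running a trajectory with the inputs $u_{-h},\ldots,u_{-1}$. Set
$$
A_h(u_{-1},\ldots,u_{-h})=\inf\{a_h(\mathbf{w}^{-1}_{-h}):
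\mathbf{w}\in J_h(u_{-1},\ldots,u_{-h})\}.
$$
The function $A_h$ is constant on each of countably many boxes
covering $[0,1)^h$, hence it is measurable, and
$a_0\leq a_h\leq A_h\leq 1$. An argument lying in $[a_0,1)$ puts no
constraint on $\mathbf{w}$, and a constraint can only raise an
infimum. Therefore:
\begin{itemize}
\item[(M)] as a function of any one of its arguments, the others
being fixed, $A_h$ equals its minimum throughout $[a_0,1)$.
\end{itemize}
Monotonicity with respect to the revealed letters is also noted, for
related thresholds, in Section 2 of \cite{DLL}.

The {\it information depths} and the {\it regeneration event} of
\cite{DP} are
$$
K'_j=\inf\{h\in\mathbf{N}:U_j<A_h(U_{j-1},\ldots,U_{j-h})\},
\qquad R=\{K'_h\leq h,\ \forall h\in\mathbf{N}\}.
$$
As $h$ grows $J_h$ shrinks and $a_h(\mathbf{w}^{-1}_{-h})$ does not
decrease, so $K'_j\leq h$ if and only if
$U_j<A_h(U_{j-1},\ldots,U_{j-h})$. With the abbreviations
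$$
A_h=A_h(U_{h-1},\ldots,U_0),\qquad I_h=\mathbf{1}_{\{U_h<A_h\}},
$$
we thus have $\mathbf{1}_R=\prod_{h=0}^\infty I_h$. By (\ref{local})
and induction, on $R$ all the trajectories started at time $0$
coincide forever.

\begin{theorem}\label{first}
The regeneration event satisfies
\begin{equation}\label{lower}
P(R)\geq E\Big(\prod_{h=0}^{\infty}A_h\Big).
\end{equation}
In particular $P(R)>0$ if $\prod_{h=0}^{\infty}A_h^{-1}$ is
integrable, or just finite with positive probability.
\end{theorem}

\begin{proof}
We claim that, for $0\leq k\leq n$,
\begin{equation}\label{swap}
E(I_0\cdots I_{k-1}\,I_k\,A_{k+1}\cdots A_n)\geq
E(I_0\cdots I_{k-1}\,A_k\,A_{k+1}\cdots A_n).
\end{equation}
Fix all the variables except $U_k$. Then $I_0,\ldots,I_{k-1}$ and
$A_k$ are constants. By (M), $A_{k+1}\cdots A_n=\lambda+\psi(U_k)$,
where $\lambda$ is a constant and $\psi\geq 0$ vanishes on $[a_0,1)$.
Since $a_0\leq A_k\leq 1$,
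$$
\int_0^{A_k}(\lambda+\psi)=A_k\lambda+\int_0^1\psi
\geq A_k\int_0^1(\lambda+\psi).
$$
Multiplying by $I_0\cdots I_{k-1}$ and integrating over the other
variables gives (\ref{swap}). Chaining these inequalities for
$k=n,\ldots,0$ we get
\begin{equation}\label{finite}
E(I_0\cdots I_n)\geq E(A_0\cdots A_n),
\end{equation}
and (\ref{lower}) follows by letting $n\to\infty$.
\end{proof}

The one-variable step is a case of Chebyshev's inequality for
similarly ordered functions. Applying it one coordinate at a time is
familiar from the proof of Harris' correlation inequality \cite{Ha}.
When $A_h=a_h$ for all $h$, (\ref{lower}) is an equality and gives
the value $\prod_h a_h$ found in \cite{CFF}. In general the
sufficient condition just obtained is also necessary.

\begin{corollary}\label{iff}
$P(R)>0$ if and only if $P(\prod_{h=0}^\infty A_h>0)>0$.
\end{corollary}

\begin{proof}
One implication is Theorem \ref{first}. If $P(R)>0$ then $a_0>0$, and
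integrating successively over $U_n,\ldots,U_0$ gives
\begin{equation}\label{mean}
E\Big(\prod_{h=0}^n I_h/A_h\Big)=1.
\end{equation}
Hence $E(\mathbf{1}_R\prod_{h=0}^\infty A_h^{-1})\leq 1$ by monotone
convergence, so that $\prod_{h=0}^\infty A_h>0$ a.s.\ on $R$.
\end{proof}

The product in (\ref{mean}) is the martingale used in \cite{DP}.
Under the integrability assumption made there, (\ref{mean}) and
dominated convergence give
$E(\mathbf{1}_R\prod_{h=0}^\infty A_h^{-1})=1$, so the martingale
convergence theorem can be avoided in that argument as well. It is
property (M) that removes the assumption itself.

\begin{example}
Consider the alternating renewal kernels of \cite{DP}. Here
$G=\{-1,1\}$, $\mathcal{H}$ consists of the histories with infinitely
many changes of sign, and $p(\cdot|\mathbf{w})$ depends only on
$w_{-1}$ and on the time elapsed since the last change. Suppose that
$a_0(-1)>0$ and $a_0(1)>0$. Once $U_0,\ldots,U_{h-1}$ have visited
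both $B_0(-1)$ and $B_0(1)$, every history in
$J_h(U_{h-1},\ldots,U_0)$ changes sign within its $h$ most recent
letters, and so $A_h=1$. Thus $\prod_h A_h>0$ a.s., and $P(R)>0$. The
additional condition $\sup_k a_k>1-2a_0(-1)a_0(1)$, which \cite{DP}
imposes for the sake of integrability, is not needed.
\end{example}

\section{A counting argument for kernels without minorization}\label{sec4}

If $a_0=0$ no letter is ever revealed and $R$ is empty. When $a_1>0$,
trajectories can still merge during a run of inputs smaller than
$a_1$, since by (\ref{local}) they then move as a Markov chain. To be
precise, for $u\in[0,1)$ the formula
$$
\tilde f(u|w_{-1})=f(a_1u|\mathbf{w}),\qquad\mathbf{w}\in\mathcal{H},
$$
defines a map $\tilde f(u|\cdot)$ of the set of letters
$\{w_{-1}:\mathbf{w}\in\mathcal{H}\}$ into itself. For
$n\in\mathbf{N}_+$ consider the Borel set
$$
E_n=\{(u_n,\ldots,u_1)\in[0,1)^n:
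\tilde f(u_n|\cdot)\circ\cdots\circ\tilde f(u_1|\cdot)
\hbox{ is constant}\}.
$$
For $t\in\mathbf{Z}$ let $\tau_t$ be the largest integer $m<t$ such
that, for some integer $l\in[m,t]$,
\begin{equation}\label{tau}
a_1^{-1}(U_l,\ldots,U_m)\in E_{l-m+1}
\qquad\hbox{and}\qquad U_j<a_{j-l}\ \hbox{ for } l<j\leq t,
\end{equation}
with $\tau_t=-\infty$ if there is no such $m$. For $t=0$ this is the
time introduced in Section 5 of \cite{DP}, where $U_j<a_{j-l}$ is
written as $K(U_j)\leq j-l$, with $K(u)=\inf\{k:a_k>u\}$. The first
condition in (\ref{tau}) makes the trajectories started at time $m$
agree at time $l$. By (\ref{local}), the second keeps them together
up to time $t$. Notice that $\tau_t$ depends only on
$(U_j,\,j\leq t)$ and that $\tau_t-t$ has the law of $\tau_0$.

\begin{theorem}\label{second}
Let $\beta_n=\prod_{m=1}^n a_m$ and suppose that
\begin{itemize}
\item[(i)] $\sum_{n=1}^\infty\beta_n=\infty$;
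\item[(ii)] $P((U_{s-1},\ldots,U_0)\in E_s)>0$ for some
$s\in\mathbf{N}_+$.
\end{itemize}
Then $\tau_0>-\infty$ a.s.
\end{theorem}

\begin{proof}
By (i) $a_1>0$, so $c=a_1^s\,P((U_{s-1},\ldots,U_0)\in E_s)$ is
positive. For $l<0$ define
\begin{align*}
F_l&=\{a_1^{-1}(U_l,\ldots,U_{l-s+1})\in E_s,\
U_j<a_{j-l}\hbox{ for }l<j\leq 0\},\\
D_l&=F_l\cap\{\tau_{l-s}=-\infty\}.
\end{align*}
Since $F_l$ involves only the $U_j$ with $j>l-s$, independence gives
$$
P(D_l)=c\,\beta_{-l}\,P(\tau_0=-\infty).
$$
By (\ref{tau}), on $F_k$ we have $\tau_t\geq k-s+1$ whenever
$k<t\leq 0$. Taking $t=l-s$, we see that $D_k$ and $D_l$ are disjoint
if $k<l-s$. Hence at most $s+1$ of the events $D_l$ occur together,
and
$$
s+1\geq\sum_{l<0}P(D_l)=c\,P(\tau_0=-\infty)\sum_{n=1}^\infty\beta_n.
$$
By (i) this forces $P(\tau_0=-\infty)=0$.
\end{proof}

The argument is a form of the classical decomposition according to a
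first or last visit, used for random walks by Dvoretzky and Erd\H{o}s
\cite{DE}. The same decomposition lies behind the positive recurrence
criterion for the auxiliary chain of \cite{CFF}. Applied directly to
$\tau_0$, it needs no chain, and it also bounds the number of inputs
that the algorithm has to read.

\begin{corollary}\label{tail}
Suppose that $a_1>0$ and that (ii) holds, and let $c$ be as above.
Then, for $n\in\mathbf{N}_+$,
$$
P(\tau_0<-n)\leq\frac{s+1}{c\,(\beta_1+\cdots+\beta_n)}.
$$
\end{corollary}

\begin{proof}
For $-n\leq l<0$ take instead $D_l=F_l\cap\{\tau_{l-s}<l-s-n\}$,
which has probability $c\,\beta_{-l}\,P(\tau_0<-n)$. If
$-n\leq k<l-s$, then on $F_k$ we have $\tau_{l-s}\geq k-s+1>l-s-n$.
So again at most $s+1$ of these events occur together, and it remains
to sum their probabilities.
\end{proof}

Finally, the two arguments can be combined. The backward coalescence
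times that \cite{DP} associates with the information depths of
Section \ref{sec3} are
$$
\tau'_t=\sup\{l\leq t: K'_j\leq j-l\hbox{ for }l\leq j\leq t\},
\qquad t\in\mathbf{Z}.
$$
They can be a.s.\ finite even when regeneration has probability zero.

\begin{corollary}\label{slow}
If $\sum_{n=0}^\infty E(A_0\cdots A_n)=\infty$, then
$\tau'_0>-\infty$ a.s.
\end{corollary}

\begin{proof}
For $l\leq 0$ the event
$F'_l=\{K'_j\leq j-l\hbox{ for }l\leq j\leq 0\}$ depends only on
$U_l,\ldots,U_0$. By translation invariance and (\ref{finite}), its
probability is at least $E(A_0\cdots A_{-l})$. The events
$F'_l\cap\{\tau'_{l-1}=-\infty\}$ are pairwise disjoint, because for
$k<l$ the event $F'_k$ implies $\tau'_{l-1}\geq k$. By independence
$$
1\geq P(\tau'_0=-\infty)\sum_{n=0}^\infty E(A_0\cdots A_n),
$$
and the conclusion follows.
\end{proof}

This condition holds whenever $\prod_h A_h>0$ with positive
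probability, so the algorithm attached to Theorem \ref{first} is seen
to stop without any use of the ergodic theorem. Since $A_h\geq a_h$,
it also holds under the assumption $\sum_n a_0\cdots a_n=\infty$ of
\cite{CFF}.

\begin{thebibliography}{9}

\bibitem{CFF} F. Comets, R. Fern\'andez and P. A. Ferrari. Processes
with long memory: regenerative construction and perfect simulation.
{\it Ann. Appl. Probab.} 12 (2002), 921--943.

\bibitem{DLL} E. De Santis, K. Laxa and E. L\"ocherbach. A new look
at perfect simulation for chains with infinite memory.
arXiv:2510.24996 (2025).

\bibitem{DP} E. De Santis and M. Piccioni. A general framework for
perfect simulation of long memory processes. arXiv:1004.0113 (2010).
Revised version: Backward coalescence times for perfect simulation of
chains with infinite memory. {\it J. Appl. Probab.} 49 (2012),
319--337.

\bibitem{DE} A. Dvoretzky and P. Erd\H{o}s. Some problems on random
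walk in space. In {\it Proc. Second Berkeley Symp. Math. Statist.
Probab.}, University of California Press (1951), 353--367.

\bibitem{GG} S. Gallo and N. L. Garcia. Perfect simulation for
locally continuous chains of infinite order. {\it Stochastic Process.
Appl.} 123 (2013), 3877--3902.

\bibitem{Ga} A. Garivier. Perfect simulation of processes with long
memory: a ``coupling into and from the past'' algorithm. {\it Random
Structures Algorithms} 46 (2015), 300--319.

\bibitem{Ha} T. E. Harris. A lower bound for the critical probability
in a certain percolation process. {\it Proc. Cambridge Philos. Soc.}
56 (1960), 13--20.

\bibitem{PW} J. G. Propp and D. B. Wilson. Exact sampling with
coupled Markov chains and applications to statistical mechanics. {\it
Random Structures Algorithms} 9 (1996), 223--252.

\end{thebibliography}

\end{document}
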